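\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of Free Boundary Stable Hypersurfaces]{A Short Proof of Rigidity
for Free Boundary Stable Minimal Hypersurfaces in 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's rigidity theorem for complete two-sided stable free
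boundary minimal hypersurfaces in a 4-manifold with nonnegative 2-intermediate
Ricci curvature, uniformly positive scalar curvature and weakly convex boundary.

The proof consists of one linear equation and one $\mu$-bubble inequality. It does
not need the assumption of bounded geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^3,\p M)\hookrightarrow(X^4,\p X)$ be a minimal immersion which meets $\p X$
orthogonally along $\p M$ and has a global unit normal $\eta$. Denote by $\sff$ and
$A$ the second fundamental forms of $M$ and $\p X$ in $X$, and put
\[
V:=|\sff|^2+\Ric_X(\eta,\eta)\ \text{ on }M,\qquad a:=A(\eta,\eta)\ \text{ on }\p M.
\]
The immersion is stable if
\begin{equation}\label{stab}
\int_M V\phi^2+\int_{\p M}a\phi^2\le\int_M|\nabla\phi|^2
\qquad\text{for all }\phi\in C_c^\infty(M),
\end{equation}
where $\phi$ need not vanish on $\p M$. If $V,a\ge0$ and $M$ is compact, the choice
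$\phi=1$ gives $V=0$ and $a=0$. The problem is to reach this conclusion for
noncompact $M$.

For manifolds without boundary, Chodosh, Li and Stryker \cite{CLS} did so assuming
$\Ric_2\ge0$ (see Section \ref{setup}), uniformly positive scalar curvature and
weakly bounded geometry. Wu \cite{Wu} proved the free boundary version. Her proof
combines curvature estimates coming from the stable Bernstein theorem in $\R^4$
\cite{CLb}, a theory of parabolic ends on domains with corners, and diameter bounds
for $\mu$-bubbles, in order to control the volume growth of an end.

Recently Hong and Wang \cite{HW} removed bounded geometry when there is no boundary
and the sectional curvature is nonnegative. They first apply the spectral splitting
theory of \cite{APX,CMMR}, then construct $\mu$-bubbles, and finally apply the
Bochner and Gauss--Bonnet formulas to the level sets of a harmonic function.
Munteanu and Wang \cite{MW} use steps like the last two to prove parabolicity of
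3-manifolds with uniformly positive scalar curvature, finitely many ends and finite
first Betti number.

We show that the $\mu$-bubble step is enough. The result is \cite[Theorem 1.1]{Wu}
with the hypothesis of weakly bounded geometry deleted.

\begin{theorem}\label{main}
Let $(X^4,\p X)$ be a Riemannian manifold with $R_X\ge2$ and $\Ric_2\ge0$, whose
boundary is weakly convex or empty. Let $(M^3,\p M)\hookrightarrow(X,\p X)$ be a
complete two-sided stable free boundary minimal immersion. Then $\sff=0$ and
$\Ric_X(\eta,\eta)=0$ on $M$, and $A(\eta,\eta)=0$ on $\p M$.
\end{theorem}

Rescaling the metric gives the following consequence, which for compact $X$ is
\cite[Corollary 1.2]{Wu}.

\begin{corollary}
A 4-manifold with positive sectional curvature, uniformly positive scalar curvature
and weakly convex boundary admits no complete two-sided stable free boundary
minimal immersion of a 3-manifold.
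\end{corollary}

The proof has two ingredients. Call $f\in C^\infty(M)$ an \emph{admissible weight}
if
\begin{equation}\label{adm}
q:=-\Delta f-V-\tfrac34|\nabla f|^2>0\ \text{ on }M,\qquad \p_nf=a\ \text{ on }\p M,
\end{equation}
where $n$ is the outward unit normal of $\p M$ in $M$. In both statements below,
$X$ is as in Theorem \ref{main} and $M$ is a complete connected two-sided free
boundary minimal immersion. The first ingredient is linear, and is the only place
where stability is used.

\begin{theorem}\label{infinite}
If $M$ is stable and $V$, $a$ do not both vanish identically, then there is an
admissible weight with $\int_M|\nabla f|^2=\infty$.
\end{theorem}

The second comes from $\mu$-bubbles with area element weighted by $e^f$.

\begin{theorem}\label{finite}
Every admissible weight satisfies $\int_M|\nabla f|^2\le 32\pi/3$.
\end{theorem}

Theorem \ref{finite} draws on known ideas. We use Gromov's $\mu$-bubbles \cite{Gro}
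in the warped form of \cite{Zhu,CLa}. For closed surfaces, estimates of the type
\eqref{est2} below appear in \cite[Section 4]{HW} and \cite[Section 3]{MW}.
Munteanu and Wang also integrate the Laplacian of the logarithm of an eigenfunction
over the region enclosed by a bubble, to bound its volume. We do the same, but keep
the gradient term which they discard. Treating two ends by the Ricci form of the
second variation of a warped bubble is the idea of \cite{APX}, and Lemma
\ref{bounds} is close to \cite[Corollary 3.11]{CMMR}.

The new point is the choice of weight. Instead of a Jacobi field we take
$e^f=u^{4/3}$, where $u$ solves an inhomogeneous equation in the space of functions
of finite Dirichlet energy. Then $\log u$ has infinite energy, so a bound for its
flux is already a contradiction, and no harmonic function or volume estimate is
needed. Moreover the inequality in \eqref{adm} is strict, so no splitting theorem
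is needed. Beyond linear elliptic theory and classical differential geometry, we
quote only the basic theory of sets of finite perimeter and the regularity of
minimizers (Theorem \ref{reg}).

Section \ref{setup} fixes notation. Theorem \ref{infinite} is proved in Section
\ref{weight}, and Theorem \ref{finite} in Sections \ref{bubble} and \ref{flux}.
Two routine facts are checked in the Appendix.

\section{Set Up}\label{setup}

Manifolds are smooth up to the boundary, and completeness is meant in the metric
sense, so closed bounded subsets of $M$ are compact. Along $\p M$ the vector $n$ is
also the outward normal of $\p X$. Our sign convention is
$A(Y,Z)=\langle\overline\nabla_Yn,Z\rangle$, and weak convexity means $A\ge0$. The
second fundamental form of $\p M$ in $M$ is the restriction of $A$.

\begin{definition}
$X$ has $\Ric_2\ge0$ if $\sec(e,e_1)+\sec(e,e_2)\ge0$ for all orthonormal triples
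$e,e_1,e_2$.
\end{definition}

From now on $X$ is as in Theorem \ref{main}, and $M$ is a complete connected
two-sided free boundary minimal immersion, assumed stable only in Section
\ref{weight}.

\begin{lemma}\label{gauss}
We have $V\ge0$, $a\ge0$, $\Ric_M\ge-V$ and $\frac12R_M+V\ge1$.
\end{lemma}

\begin{proof}
Summing the condition $\Ric_2\ge0$ over the three pairs in an orthonormal basis of
$e^\perp$ gives $\Ric_X(e,e)\ge0$. Hence $V\ge|\sff|^2\ge0$, and $a\ge0$ by
convexity. For an orthonormal basis $e,e_1,e_2$ of $T_xM$, the Gauss equation and
minimality give
\begin{gather*}
\Ric_M(e,e)=\sec(e,e_1)+\sec(e,e_2)-|\sff(e,\cdot)|^2\ge-V,\\
R_M+2V=R_X+|\sff|^2\ge2.\qedhere
\end{gather*}
\end{proof}

A \emph{free boundary surface} is a compact smooth embedded surface
$\Sigma\subset M$ with $\p\Sigma=\Sigma\cap\p M$ (possibly empty) which meets
$\p M$ orthogonally. A \emph{region} is a closed set $\Omega\subset M$ whose
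topological boundary in $M$ is a free boundary surface, with $\Omega$ lying locally
on exactly one side of it. We call this surface the \emph{frontier} $\p^*\Omega$.
For a set of locally finite perimeter, $\p^*\Omega$ denotes the reduced boundary in
$M\setminus\p M$. Area on $\p M$ is never counted in the perimeter.

\section{A Weight of Infinite Energy}\label{weight}

\begin{proof}[Proof of Theorem \ref{infinite}]
Write $\|\cdot\|$ for the norm of $L^2(M)$, and let
\[
b(\phi,\psi):=\int_MV\phi\psi+\int_{\p M}a\phi\psi .
\]
Stability says that $0\le b(\phi,\phi)\le\|\nabla\phi\|^2$. By assumption, $V$ or
$a$ is positive near some point. Apply the Poincar\'e inequality along finite
chains of coordinate balls and half-balls starting at that point. For each compact
$N\subset M$ and all $\phi\in C^\infty_c(M)$ this gives
\begin{equation}\label{poincare}
\int_N\phi^2\le C_N\big(\|\nabla\phi\|^2+b(\phi,\phi)\big)\le2C_N\|\nabla\phi\|^2 .
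\end{equation}
So the completion $\mathcal H$ of $C_c^\infty(M)$ in the norm $\|\nabla\phi\|$ is a
Hilbert space of $H^1_{\rm loc}$ functions, on which \eqref{stab} and
\eqref{poincare} still hold. If $\phi\in\mathcal H$ and $t>0$, then $|\phi|$ and
$\min(\phi,t)$ lie in $\mathcal H$, as one sees by applying the same operations to
an approximating sequence and passing to a weak limit.

Let $(\zeta_j)_{j\ge1}$ be a locally finite smooth partition of unity with compact
supports. By \eqref{poincare} there are $c_j>0$ with
$c_j\int_M\zeta_j|\phi|\le2^{-j}\|\nabla\phi\|$ on $\mathcal H$. Then
$\sigma:=\sum c_j\zeta_j$ is smooth and positive, and
$\int_M\sigma|\phi|\le\|\nabla\phi\|$ on $\mathcal H$.

The form $Q(\phi,\psi):=\int_M\langle\nabla\phi,\nabla\psi\rangle-\frac34b(\phi,\psi)$
satisfies $\frac14\|\nabla\phi\|^2\le Q(\phi,\phi)\le\|\nabla\phi\|^2$. Hence
$\frac12Q(\phi,\phi)-\int_M\sigma\phi$ has a unique minimizer $u\in\mathcal H$, and
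\begin{equation}\label{weak}
Q(u,\phi)=\int_M\sigma\phi\qquad\text{for all }\phi\in\mathcal H .
\end{equation}
Replacing $u$ by $|u|$ does not increase the functional, so $u\ge0$. By elliptic
regularity $u$ is smooth up to $\p M$, with
\[
-\Delta u=\tfrac34Vu+\sigma\ \text{ on }M,\qquad\p_nu=\tfrac34au\ \text{ on }\p M.
\]
Since $\Delta u<0$, there is no interior zero of $u$. At a boundary zero the Hopf
lemma would give $\p_nu<0$, against the boundary condition. Thus $u>0$, and
$f:=\frac43\log u$ satisfies \eqref{adm} with $q=4\sigma/(3u)$.

Finally take $\phi=\min(u,t)$ in \eqref{weak}. As $b(u,\phi)\ge0$, we get
$\int_{\{u<t\}}|\nabla u|^2\ge t\int_{\{u\ge t\}}\sigma$. Therefore
\[
\int_M|\nabla\log u|^2\ge\frac1{t^2}\int_{\{u<t\}}|\nabla u|^2
\ge\frac1t\int_{\{u\ge t\}}\sigma\longrightarrow\infty
\qquad\text{as }t\downarrow0.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$\mu$}{mu}-bubble and a Surface Estimate}\label{bubble}

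For smooth functions $f$ and $h$, a $\mu$-bubble is a minimizer of
\[
\mathcal A(\Omega)=\int_{\p^*\Omega}e^f-\int_\Omega he^f .
\]
We quote the following regularity theorem. In local charts a minimizer is an
almost-minimizer of an elliptic integrand, so its $C^{1,\alpha}$ regularity is given
by \cite[Theorem 1.10]{DPMa} and \cite[Theorem 1.5]{DPMb} (see \cite{Mag} for the
interior theory). Smoothness then follows from Schauder estimates.

\begin{theorem}\label{reg}
Let $f,h$ be smooth on a Riemannian 3-manifold $N$ with boundary. Suppose a set
$\Omega$ of locally finite perimeter minimizes $\mathcal A$ under compactly
supported changes, whose supports may meet $\p N$. Then, after changing $\Omega$ on
a null set, its topological boundary in $N$ is a smooth properly embedded surface
$\Sigma$ with $\Omega$ on one side. Moreover $\p\Sigma=\Sigma\cap\p N$, and $\Sigma$
meets $\p N$ orthogonally.
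\end{theorem}

Let $\Sigma$ be a component of the frontier of a minimizing region in $M$. Denote
by $\nu$ its outward normal, by $\sff_\Sigma$ its second fundamental form, and by
$H=\dive_\Sigma\nu$ its mean curvature. The usual variation formulas (Lemma
\ref{variation}) give $H+f_\nu=h$ and, for all $\phi\in C^\infty(\Sigma)$,
\begin{equation}\label{second}
\begin{split}
&\int_\Sigma e^f\big(|\sff_\Sigma|^2+\Ric_M(\nu,\nu)-\nabla^2f(\nu,\nu)+h_\nu\big)\phi^2
+\int_{\p\Sigma}e^fA(\nu,\nu)\phi^2\\
&\qquad\le\int_\Sigma e^f|\nabla^\Sigma\phi|^2 .
\end{split}
\end{equation}

\begin{theorem}\label{estimate}
For each $\epsilon>0$ there is $L=L(\epsilon)>0$ with the following property. Let
$f$ be an admissible weight, and let $r:M\to\R$ be a proper 1-Lipschitz function
taking both values $\pm(L+1)$. Then there is a region $\Omega$ with
$\{r\le-L-1\}\subset\Omega\subset\{r<L+1\}$, whose frontier is nonempty, such that
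each component $\Sigma$ of $\p^*\Omega$ satisfies
\begin{align}
\int_\Sigma\big(q-\epsilon\one_{\{|r|\le2\}}\big)&\le0,\label{est1}\\
\int_\Sigma\big(1-\epsilon+\tfrac14|\nabla f|^2\big)&\le4\pi.\label{est2}
\end{align}
\end{theorem}

\begin{proof}
\emph{Choice of $h$.} Fix a smooth even function $\beta:\R\to[0,1]$ supported in
$[-1,1]$ with $\beta(0)=1$. Let $k$ be the maximal solution of
\[
-k'=\tfrac14k^2+\tfrac\epsilon2\beta,\qquad k(0)=0.
\]
It is odd and negative for positive arguments. Since $-k'\ge k^2/4$, it blows up in
finite time. So its domain is a bounded interval $(-L,L)$, and $k\to\mp\infty$ at
$\pm L$. This defines $L$.

Lemma \ref{smooth} gives a smooth $\rho$ with $|\rho-r|\le\frac12$,
$|\nabla\rho|\le2$ and $\p_n\rho=0$. By Sard's theorem we may add a small constant
to $\rho$ so that $\pm L$ are regular values and $|\rho-r|<1$. On $\{|\rho|<L\}$
put $h=k(\rho)$. Then
\begin{equation}\label{h}
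|\nabla h|\le\tfrac12h^2+\epsilon\one_{\{|r|\le2\}} .
\end{equation}

\emph{Existence.} We use the barrier argument of \cite{Zhu,CLa}. Near the compact
set $\{|\rho|=L\}$ the unit field $Y=\nabla\rho/|\nabla\rho|$ is smooth and tangent
to $\p M$, while $|h|\to\infty$. So for some $\tau\in(0,L/2)$ the field $Y$ is
defined and satisfies
\begin{equation}\label{barrier}
|\dive(e^fY)|<|h|e^f\qquad\text{on }\{L-2\tau\le|\rho|<L\}.
\end{equation}
Let $N=\{|\rho|<L-\tau\}$. Minimize $\mathcal A$, with the volume integral taken
over $\Omega\cap N$, among sets of finite perimeter with
$\{\rho\le-L+\tau\}\subset\Omega\subset\{\rho<L-\tau\}$. As $\overline N$ is
compact and $h$ is bounded on it, BV compactness and lower semicontinuity give a
minimizer $\Omega$.

For almost every $t\in(L-2\tau,L-\tau)$, apply the divergence theorem to $e^fY$ on
$E=\Omega\cap\{\rho>t\}$. There is no contribution from $\p M$, so
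\begin{align*}
0\ge\mathcal A(\Omega)-\mathcal A(\Omega\setminus E)
&=\int_{\p^*\Omega\cap\{\rho>t\}}e^f-\int_{\Omega\cap\{\rho=t\}}e^f-\int_Ehe^f\\
&\ge\int_E\big(\dive(e^fY)-he^f\big).
\end{align*}
Since $h<0$ on $E$, the last integrand is positive by \eqref{barrier}, and $E$ is a
null set. The same argument applies to $(M\setminus\Omega,-\rho,-h)$. Hence
$\p^*\Omega$ lies in the compact subset $\{|\rho|\le L-2\tau\}$ of $N$. By Theorem
\ref{reg} we may take $\Omega$ to be a region. The required inclusions follow from
$|\rho-r|<1$, and the frontier is nonempty because $M$ is connected.

\emph{The estimates.} Take $\phi=e^{-f/2}$ in \eqref{second}. By \eqref{adm},
\[
-\nabla^2f(\nu,\nu)=-\Delta f+\Delta_\Sigma f+Hf_\nu
=V+q+\tfrac34|\nabla f|^2+\Delta_\Sigma f+Hf_\nu .
\]
The outward conormal of $\p\Sigma$ is $n$, so
$\int_\Sigma\Delta_\Sigma f=\int_{\p\Sigma}a\ge0$. Dropping this term and
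$\int_{\p\Sigma}A(\nu,\nu)\ge0$, we obtain
\[
\int_\Sigma\Big(|\sff_\Sigma|^2+\Ric_M(\nu,\nu)+V+q+\tfrac34|\nabla f|^2
-\tfrac14|\nabla^\Sigma f|^2+Hf_\nu+h_\nu\Big)\le0 .
\]
Squaring $H+f_\nu=h$ gives $Hf_\nu=\frac12(h^2-H^2-f_\nu^2)$. We also have
$\frac14|\nabla^\Sigma f|^2+\frac12f_\nu^2\le\frac12|\nabla f|^2$. Together with
\eqref{h}, these yield
\begin{equation}\label{key}
\int_\Sigma\Big(P+q+\tfrac14|\nabla f|^2-\epsilon\one_{\{|r|\le2\}}\Big)\le0,
\end{equation}
where
\[
P:=|\sff_\Sigma|^2-\tfrac12H^2+\Ric_M(\nu,\nu)+V .
\]

We bound $P$ in two ways. First, $|\sff_\Sigma|^2\ge\frac12H^2$ and Lemma
\ref{gauss} give $P\ge0$, which proves \eqref{est1}. Second, the Gauss equation
$2K_\Sigma=R_M-2\Ric_M(\nu,\nu)+H^2-|\sff_\Sigma|^2$ and Lemma \ref{gauss} give
\[
P=\tfrac12|\sff_\Sigma|^2+\tfrac12R_M+V-K_\Sigma\ge1-K_\Sigma .
\]
The geodesic curvature of $\p\Sigma$ is $A(T,T)\ge0$, where $T$ is its unit
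tangent. As $\Sigma$ is connected, Gauss--Bonnet gives
$\int_\Sigma K_\Sigma\le2\pi\chi(\Sigma)\le4\pi$. This proves \eqref{est2}.
\end{proof}

\section{Separating Surfaces and Finite Energy}\label{flux}

We apply Theorem \ref{estimate} twice. The estimate \eqref{est1} controls the
topology of $M$, and \eqref{est2} controls the flux of $\nabla f$.

\begin{lemma}\label{bounds}
If $M$ has an admissible weight, then every connected two-sided free boundary
surface $S\subset M$ is the frontier of a compact region.
\end{lemma}

\begin{proof}
Suppose not. Then either $S$ separates $M$ into two unbounded parts, or $S$ does
not separate. In the latter case, cut $M$ along $S$ and glue copies of the result,
indexed by $\Z$, end to end. This gives a connected cover of $M$, which a lift of
$S$ separates into two unbounded parts. The cover is again a complete two-sided
free boundary minimal immersion, and the weight lifts to it. So it suffices to
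exclude the first case.

There the signed distance $r$ from $S$ is proper, 1-Lipschitz and onto $\R$. Apply
Theorem \ref{estimate} with $0<\epsilon<\min_{\{|r|\le2\}}q$. The integrand in
\eqref{est1} is then positive everywhere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
For any compact region $D$, the divergence theorem and \eqref{adm} give
\begin{equation}\label{div}
\tfrac34\int_D|\nabla f|^2<-\int_D\Delta f
=-\int_{\p^*D}f_\nu-\int_{D\cap\p M}a\le\int_{\p^*D}|\nabla f| .
\end{equation}
In particular $M$ is not compact, since otherwise we could take $D=M$.

Fix an open metric ball $B=B_s(x)$. Apply Theorem \ref{estimate} with
$\epsilon=\frac34$ and $r=d_M(x,\cdot)-s-L-1$. We obtain a compact region
containing $B$. Let $\Omega$ be its component containing $B$, and let
$\Sigma_1,\dots,\Sigma_m$ be the components of $\p^*\Omega$. By Lemma \ref{bounds},
$\Sigma_j=\p^*D_j$ for some compact region $D_j$.

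The interior of $\Omega$ in $M$ is connected and misses $\Sigma_j$, so it is either
contained in $D_j$ or disjoint from $D_j$. If it were disjoint from every $D_j$,
then $\Omega$ and $D_j$ would lie on opposite sides of $\Sigma_j$ for every $j$. The
compact set $\Omega\cup D_1\cup\dots\cup D_m$ would then be open, hence equal to
$M$, which is impossible. Thus $B\subset D_j$ for some $j$. By \eqref{div} and
\eqref{est2},
\[
\tfrac34\int_B|\nabla f|^2\le\int_{\Sigma_j}|\nabla f|
\le\tfrac12\int_{\Sigma_j}\big(1+|\nabla f|^2\big)\le8\pi .
\]
Now let $s\to\infty$.
\end{proof}

\section{Proof of Main Theorem and the Curvature Assumption}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $M$ is connected. Theorems \ref{infinite} and \ref{finite} contradict
each other unless $V\equiv0$ and $a\equiv0$. Since $V$ is the sum of the
nonnegative functions $|\sff|^2$ and $\Ric_X(\eta,\eta)$, both of them vanish.
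\end{proof}

\begin{remark}
The condition $\Ric_2\ge0$ enters only through $\Ric_X\ge0$ and $\Ric_M\ge-V$. For
a unit vector $e$ tangent to $M$, the Gauss equation gives
\[
\Ric_M(e,e)+V\ge\Ric_X(e,e)+\Ric_X(\eta,\eta)-\sec(e,\eta),
\]
and the right side is the bi-Ricci curvature of $X$. So Theorem \ref{main} remains
true if $\Ric_2\ge0$ is replaced by nonnegativity of the Ricci and bi-Ricci
curvatures.
\end{remark}

\section{Appendix}

\begin{lemma}\label{smooth}
For every 1-Lipschitz function $r$ on $M$ there is a smooth $\rho$ with
$|\rho-r|\le\frac12$ and $|\nabla\rho|\le2$ on $M$, and $\p_n\rho=0$ on $\p M$.
\end{lemma}

\begin{proof}
Give the double of $M$ the smooth structure defined by a normal collar of $\p M$.
The doubled metric is continuous, the reflection is a smooth isometry, and the even
extension of $r$ is 1-Lipschitz. Take a locally finite partition of unity
$(\zeta_j)_{j\ge1}$ with compact supports in charts. Mollifying $r$ in the $j$-th
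chart gives a smooth $r_j$ which satisfies $|\nabla r_j|\le\frac32$ and
$(1+|\nabla\zeta_j|)\,|r_j-r|\le2^{-j-1}$ on the support of $\zeta_j$. Then
$\rho_0=\sum\zeta_jr_j$ obeys both bounds, because
$\nabla\rho_0=\sum\zeta_j\nabla r_j+\sum(r_j-r)\nabla\zeta_j$. The average of
$\rho_0$ and its reflection obeys them too. It is even, so its normal derivative
vanishes on $\p M$.
\end{proof}

\begin{lemma}\label{variation}
On each component $\Sigma$ of the frontier of a region minimizing $\mathcal A$, we
have $H+f_\nu=h$ and \eqref{second}.
\end{lemma}

\begin{proof}
Since $\Sigma$ meets $\p M$ orthogonally, $\phi\nu$ extends to a vector field $Z$
supported near $\Sigma$ and tangent to $\p M$. Let $\Sigma_t$ be the image of
$\Sigma$ under its flow, with outward conormal $\mu$. Then
\[
\frac{d\mathcal A}{dt}=\int_{\Sigma_t}(H+f_\nu-h)\langle Z,\nu\rangle e^f
+\int_{\p\Sigma_t}\langle Z,\mu\rangle e^f .
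\]
At $t=0$ we have $\mu=n$ and $\langle Z,\mu\rangle=0$, so minimality gives
$H+f_\nu=h$. Also at $t=0$ we have $\dot\nu=-\nabla^\Sigma\phi$ and
$\dot H=-\Delta_\Sigma\phi-(|\sff_\Sigma|^2+\Ric_M(\nu,\nu))\phi$, whence
\begin{align*}
\frac d{dt}(H+f_\nu-h)={}&-e^{-f}\dive_\Sigma(e^f\nabla^\Sigma\phi)\\
&-\big(|\sff_\Sigma|^2+\Ric_M(\nu,\nu)-\nabla^2f(\nu,\nu)+h_\nu\big)\phi .
\end{align*}
Along $\p\Sigma_t$ we have
$0=\langle Z,n\rangle=\langle Z,\mu\rangle\langle n,\mu\rangle
+\langle Z,\nu\rangle\langle n,\nu\rangle$. Differentiating at $t=0$ gives
\[
\frac d{dt}\langle Z,\mu\rangle=-\phi\,\frac d{dt}\langle n,\nu\rangle
=\phi\,\p_n\phi-A(\nu,\nu)\phi^2 .
\]
Substitute these into $d^2\mathcal A/dt^2\ge0$ and integrate by parts. The terms
containing $\p_n\phi$ cancel, leaving \eqref{second}.
\end{proof}

\end{document}
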